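\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\LI}{\mathrm{L}}
\newcommand{\dua}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{The Hohenberg--Kohn theorem for the Dicke Hamiltonian:\\ exact range of validity and uniform stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hohenberg--Kohn theorem for the multi-mode Dicke model is extended from regular magnetizations to its exact range of validity. If no tunneling amplitude vanishes, the map from potentials to ground-state densities is a real-analytic diffeomorphism onto the interior of the density domain. For arbitrary amplitudes, the potentials are unique throughout the interior if and only if no connected component of the coupling graph contains two systems with zero amplitude. In all cases the Levy--Lieb and Lieb functionals agree, and at every interior density all optimizers are ground states. We also prove a quantitative Hohenberg--Kohn theorem, consisting of explicit bounds on the potential and on the Hessian of the universal functional. The bounds hold at every coupling strength, involve neither the system size nor a spectral gap, and have optimal coefficients.
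\end{abstract}

\section{Introduction}

Quantum-electrodynamical density-functional theory describes matter in a cavity by reduced variables for both the matter and the field~\cite{Tokatly,Ruggenthaler}. As in ordinary density-functional theory (DFT)~\cite{HK,Levy,Lieb}, one needs to know which densities come from ground states, whether they determine the external potentials, and how regular the universal functional is. For large systems one also wants the potentials to depend on the density in a way that does not deteriorate with the size.

Bakkestuen, Csirik, Laestadius and Penz~\cite{BCLP} set up this theory for $N$ two-level systems coupled to $M$ field modes. The density variables are the magnetization $\sigma\in[-1,1]^N$ and the displacement $\xi\in\RR^M$. Their Hohenberg--Kohn theorem determines the potentials when $\sigma$ is \emph{regular}. The excluded set has measure zero, but it contains every $\sigma$ with two equal components, hence for $N\ge2$ every homogeneous magnetization. They further showed that interior densities are ensemble $v$-representable, and that for regular $\sigma$ a Levy--Lieb optimizer is at most the $(N+M)$th excited state of some Hamiltonian. Unique pure-state $v$-representability and the equality of the Levy--Lieb and Lieb functionals were obtained for $N=M=1$, see also~\cite{Rabi}.

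In this article we settle these questions for all $N$, $M$ and all values of the parameters. The regularity assumption is unnecessary when all tunneling amplitudes $t_n$ are nonzero. It cannot simply be dropped under the hypothesis $t\neq0$ of~\cite{BCLP}, and we find the necessary and sufficient condition. We then make the theorem quantitative. The inverse susceptibility matrix is bounded by the diagonal matrix with entries
\[
\frac1{t_n^2}\bigg(\frac{|t_n|}{\sqrt{1-\sigma_n^2}}+2\kappa_n\bigg)^3 ,
\]
where $\kappa_n$ is the total strength of the photon-mediated interactions of the $n$th system. Neither of the coefficients $1$ and $2$ in the bracket can be lowered.

Several recent works are close to ours. In the finite-dimensional framework of Wang, Liebert, Penz and Schilling~\cite{WLPS}, uniqueness is again tied to regular values, and pure-state representability requires excited states in general. Marques, D'Amico and Pittalis~\cite{MDP} prove a Hohenberg--Kohn theorem for lattice fermions at almost every potential. Csirik, Laestadius, Penz and Tellgren~\cite{CLPT} show that the two constrained-search functionals agree for the Pauli--Fierz Hamiltonian. They use arbitrarily soft photons, which the Dicke model does not have. Lower bounds on susceptibilities at positive temperature are central to Hamiltonian learning~\cite{AAKS}. Bounds in the opposite direction, for Ising models in a strong transverse field, are due to Manai and Warzel~\cite{MW}.

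The basic tools are known. Positivity of the ground state was proved for the Rabi and spin-boson models in~\cite{HiHi,HaHe}, and was used in~\cite{BCLP} for $N=M=1$ and in~\cite{PvL} for lattice DFT. Its extension to $N$ systems is routine, and already gives our qualitative results when all $t_n\ne0$. The main work lies in the uniform estimates and in the case of vanishing amplitudes. For the estimates we combine positivity with the pull-through formula (see, e.g.,~\cite{BFS}), the zero-temperature Bogoliubov inequality (see, e.g.,~\cite{PS}), and a nonlinear test function that bounds the transverse magnetization from below.

Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:main} states the results: the \emph{Hohenberg--Kohn theorem} in Section~\ref{sec:HK}, the properties of the \emph{universal functional} in Section~\ref{sec:F}, and the \emph{stability estimates} with their optimality in Section~\ref{sec:stab}. Section~\ref{sec:proofs} contains the proofs.

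\section{Preliminary notions}\label{sec:prelim}

\subsection{Notations and function spaces}

The Hilbert space is $\HC=L^2(\RR^M\times\{\pm1\}^N)$, with elements $\psi(x,s)$. We also call the two-level systems spins. The Pauli operator $\sigma_z^n$ multiplies by $s_n$, and $\sigma_x^n$ replaces $s_n$ by $-s_n$. We write $\sigma_z$ and $\sigma_x$ for the corresponding $N$-vectors of operators. The space
\[
Q_0=\{\psi\in\HC:\|\nabla\psi\|^2+\|x\psi\|^2<\infty\}
\]
is compactly embedded in $\HC$. An index set used as a subscript denotes a subvector or submatrix. Inequalities between matrices are meant in the sense of quadratic forms.

\subsection{Multi-mode Dicke Hamiltonian}

Fix $\Lambda\in\RR^{M\times N}$, with columns $\Lambda_1,\dots,\Lambda_N$, and $t\in\RR^N$. As in~\cite{BCLP}, let
\[
H_0=-\Delta+|x|^2+x\cdot\Lambda\sigma_z-t\cdot\sigma_x,\qquad H(v,j)=H_0+v\cdot\sigma_z+j\cdot x
\]
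for $v\in\RR^N$ and $j\in\RR^M$. All other terms are infinitesimally bounded relative to $-\Delta+|x|^2$. Hence $H(v,j)$ is self-adjoint on the domain of the oscillator, with form domain $Q_0$ and compact resolvent. Its lowest eigenvalue is denoted $E(v,j)$.

Conjugation by $\sigma_z^n$ changes the sign of $t_n$ and leaves $x$ and $\sigma_z$ unchanged. \emph{We therefore assume $t_n\ge0$ throughout.} The \emph{active} and the \emph{frozen} spins are
\[
A=\{n:t_n>0\},\qquad Z=\{n:t_n=0\}.
\]
We also set
\[
K=\tfrac12\Lambda^\top\Lambda,\qquad \kappa_n=\sum_{m=1}^N|K_{nm}| .
\]
The \emph{coupling graph} has vertices $1,\dots,N$, and $n\ne m$ are adjacent if $K_{nm}\neq0$.

Translating $x$ by $j/2$ gives
\begin{equation}\label{eq:shift}
E(v,j)=M+e(u)-\tfrac14|j|^2,\qquad u=v-\tfrac12\Lambda^\top j,\qquad e(u):=E(u,0)-M .
\end{equation}
We call $u$ the \emph{reduced potential}. The function $e$ is finite and concave. Let $e_B$ be the same function for the model that contains only the spins in $B$, with $e_\emptyset=0$.

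For $B\subset A$, hold the spins in $B^c=\{1,\dots,N\}\setminus B$ fixed at $s\in\{\pm1\}^{B^c}$. With a potential $y\in\RR^B$, the spins in $B$ are then described by
\[
H^B_s(y)=-\Delta+|x|^2-M+x\cdot\Lambda_{B^c}s+\sum_{n\in B}\big[(y_n+\Lambda_n\cdot x)\sigma_z^n-t_n\sigma_x^n\big].
\]
By \eqref{eq:shift}, the lowest eigenvalue of this operator is
\begin{equation}\label{eq:c}
c^B_s(y)=e_B(y-K_{BB^c}s)-\tfrac12\,s\cdot K_{B^cB^c}s .
\end{equation}
We abbreviate $c_s=c_s^A$. For $u_A=y$ and $u_Z=z$, the operator $H(u,0)-M$ is the direct sum of the blocks $H_s^A(y)+z\cdot s$. Therefore
\begin{equation}\label{eq:blocks}
e(y,z)=\min_{s\in\{\pm1\}^Z}\,[c_s(y)+z\cdot s].
\end{equation}

\subsection{Constraints and functionals}

The \emph{density pair} of a normalized $\psi\in Q_0$ is $(\sigma,\xi)=(\dua{\psi}{\sigma_z\psi},\dua{\psi}{x\psi})$. An \emph{ensemble} is a density matrix $\Gamma=\sum_kp_k|\psi_k\rangle\langle\psi_k|$ with $\sum_kp_k(\|\nabla\psi_k\|^2+\|x\psi_k\|^2)<\infty$. Its density pair and energy are defined by linearity. The \emph{Levy--Lieb functional} $F_\LL(\sigma,\xi)$ is the infimum of $\dua{\psi}{H_0\psi}$ over normalized $\psi$ with density pair $(\sigma,\xi)$. The \emph{Lieb functional} $F_\LI(\sigma,\xi)$ is the corresponding infimum over ensembles. Both are $+\infty$ for $\sigma\notin[-1,1]^N$. We also use
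\begin{equation}\label{eq:Phi}
\Phi(\sigma)=\sup_{u\in\RR^N}\,[e(u)-u\cdot\sigma].
\end{equation}

We say that $(v,j)$ \emph{represents} $(\sigma,\xi)$ if some ensemble of ground states of $H(v,j)$ has this density pair. The pair is then called \emph{$v$-representable}, and \emph{pure-state $v$-representable} if a single ground state suffices. A point of a cube $[-1,1]^d$ is \emph{regular} if it is not a convex combination of vertices that lie in a common affine hyperplane. This is the definition of~\cite{BCLP}, rephrased.

\section{Main results}\label{sec:main}

Unless stated otherwise, $N$, $M$, $\Lambda$ and $t$ are arbitrary. All proofs are given in Section~\ref{sec:proofs}.

\subsection{Hohenberg--Kohn theorem}\label{sec:HK}

For $y\in\RR^A$, let $\hat c_y$ be the convex envelope of the block energies,
\begin{equation}\label{eq:env}
\hat c_y(\zeta)=\min\Big\{\sum_sp_sc_s(y):p_s\ge0,\ \sum_sp_s=1,\ \sum_sp_ss=\zeta\Big\}.
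\end{equation}
It is a polyhedral convex function on $[-1,1]^Z$, and we set it to $+\infty$ elsewhere.

\begin{theorem}[Hohenberg--Kohn]\label{thm:HK}
Let $(\sigma,\xi)\in[-1,1]^N\times\RR^M$.
\begin{enumerate}[(i)]
\item (Existence) The pair $(\sigma,\xi)$ is $v$-representable if and only if $|\sigma_n|<1$ for all $n\in A$. In that case it is pure-state $v$-representable.
\item (Uniqueness) A $v$-representable pair determines $j=-2\xi-\Lambda\sigma$, and it determines $v_A$ and $y=u_A$. The possible values of $u_Z$ are exactly the elements of $-\partial\hat c_y(\sigma_Z)$. In particular, $(v,j)$ is unique if $Z=\emptyset$ or if $\sigma_Z$ is regular in $[-1,1]^Z$.
\item (Exact criterion) The potentials are unique for every pair in $(-1,1)^N\times\RR^M$ if and only if
\begin{equation}\tag{C}\label{eq:C}
\text{each connected component of the coupling graph has at most one frozen vertex.}
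\end{equation}
\end{enumerate}
\end{theorem}

Thus regularity matters only for the frozen spins. Condition \eqref{eq:C} holds for every $\Lambda$ as soon as at most one $t_n$ vanishes. The following example shows how uniqueness is lost otherwise.

\begin{example}
Let $N=3$, $M=1$, $\Lambda=(\lambda,\lambda,0)$ with $\lambda\ne0$, and $t=(0,0,1)$. For $v=(\delta,-\delta,0)$ and $j=0$, the blocks have ground-state energies $-\frac14\lambda^2(s_1+s_2)^2+\delta(s_1-s_2)$. If $|\delta|\le\lambda^2/2$, the blocks $s=\pm(1,1)$ are lowest. All these potentials therefore represent $(\sigma,\xi)=(0,0)$.
\end{example}

By part (iii), uniqueness also fails somewhere when two frozen spins are linked only through a chain of active ones, however long the chain and however weak the links.

\subsection{Levy--Lieb and Lieb functionals}\label{sec:F}

\begin{theorem}[Universal functional]\label{thm:F}
The following statements hold.
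\begin{enumerate}[(i)]
\item On $[-1,1]^N\times\RR^M$ the two functionals agree, and their common value is
\begin{equation}\label{eq:F}
F(\sigma,\xi)=M+\Phi(\sigma)+\big|\xi+\tfrac12\Lambda\sigma\big|^2 .
\end{equation}
\item If $(v,j)$ represents $(\sigma,\xi)$, then every optimizer of $F_\LL(\sigma,\xi)$ is a ground state of $H(v,j)$.
\item If \eqref{eq:C} holds, $F$ is real analytic on $(-1,1)^N\times\RR^M$. Otherwise it fails to be differentiable at some point of this set.
\item Let $Z=\emptyset$. Then every $H(v,j)$ has a nondegenerate ground state, and $(v,j)\mapsto(\sigma,\xi)$ is a real-analytic diffeomorphism of $\RR^{N+M}$ onto $(-1,1)^N\times\RR^M$. On this set $F$ is jointly analytic in $(\sigma,\xi,\Lambda,t)$, for $t\in(0,\infty)^N$. The optimizer of $F_\LL$ is unique up to a phase on all of $[-1,1]^N\times\RR^M$.
\end{enumerate}
\end{theorem}

Part (ii) replaces the $(N+M)$th excited state of~\cite[Sec.~III\,B]{BCLP} by the ground state. By (iv), the adiabatic connection of~\cite[Sec.~III\,C]{BCLP} is analytic in the coupling constant when $Z=\emptyset$, so at interior densities its superdifferential is an ordinary derivative.

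\subsection{Stability of the density-to-potential map}\label{sec:stab}

By Theorem~\ref{thm:HK}, potentials representing $(\sigma,\xi)$ satisfy
\begin{equation}\label{eq:uv}
j=-2\xi-\Lambda\sigma,\qquad v=u-\Lambda^\top\xi-K\sigma .
\end{equation}
Only $u$ is not explicit. At zero coupling, $u_n=-t_n\sigma_n/\sqrt{1-\sigma_n^2}$. The next result says that this formula is always accurate up to $\kappa_n$.

\begin{theorem}[Bound on the potential]\label{thm:pot}
If $(v,j)$ represents $(\sigma,\xi)$ and $|\sigma_n|<1$, then
\begin{equation}\label{eq:pot}
\bigg|u_n+\frac{t_n\sigma_n}{\sqrt{1-\sigma_n^2}}\bigg|\le\kappa_n .
\end{equation}
Moreover, $R(\sigma)=\Phi(\sigma)+\sum_nt_n\sqrt{1-\sigma_n^2}$ satisfies
\begin{equation}\label{eq:lip}
|R(\sigma)-R(\sigma')|\le\sum_n\kappa_n|\sigma_n-\sigma_n'|\qquad\text{for all }\sigma,\sigma'\in[-1,1]^N .
\end{equation}
\end{theorem}

The exchange-correlation functional of~\cite{BCLP} is $G^\Lambda(\sigma)=R(\sigma)+\frac14|\Lambda\sigma|^2$, so it is Lipschitz on the closed cube. For active spins, the divergence of $\nabla F$ at the boundary, anticipated in~\cite[Sec.~III\,E]{BCLP}, is therefore exactly the noninteracting one, up to a bounded term. Inverse square-root boundary forces of this kind are familiar from other functional theories, see~\cite{WS}.

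For $t>0$, $|\sigma|<1$ and $\kappa\ge0$, define
\[
L(t,\sigma,\kappa)=\frac1{t^2}\bigg(\frac t{\sqrt{1-\sigma^2}}+2\kappa\bigg)^3 .
\]

\begin{theorem}[Quantitative Hohenberg--Kohn theorem]\label{thm:stab}
The following estimates hold.
\begin{enumerate}[(i)]
\item If $Z=\emptyset$, then for all $u\in\RR^N$ and $\sigma\in(-1,1)^N$,
\begin{equation}\label{eq:hess}
-\nabla^2e(u)\ge\diag\bigg(\frac{t_n^2}{\big(\sqrt{t_n^2+u_n^2}+\kappa_n\big)^3}\bigg),\qquad
0<\nabla^2\Phi(\sigma)\le\diag\big(L(t_n,\sigma_n,\kappa_n)\big).
\end{equation}
Both diagonal bounds are equalities if $\Lambda=0$.
\item For arbitrary $t$, let $(v,j)$ represent $(\sigma,\xi)$ and let $(v',j')$ represent $(\sigma',\xi')$. For $n\in A$ put $L_n=L(t_n,\max\{|\sigma_n|,|\sigma_n'|\},\kappa_n)$. Then
\begin{equation}\label{eq:mono}
\sum_{n\in A}\frac{(u_n-u_n')^2}{L_n}\le(u-u')\cdot(\sigma'-\sigma).
\end{equation}
In particular, $|u-u'|\le(\max_nL_n)\,|\sigma-\sigma'|$ if $Z=\emptyset$.
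\end{enumerate}
\end{theorem}

Since $\frac12\|\Lambda\|^2=\|K\|\le\max_n\kappa_n$, the relations \eqref{eq:uv} turn the last bound into a Lipschitz estimate for $(v,j)$, with no further dependence on $N$ or $M$.

\begin{example}
The usual Dicke model has $M=1$, equal amplitudes $t_n>0$ and $\Lambda_n=\lambda/\sqrt N$. Then $\kappa_n=\lambda^2/2$. The stability constant is thus independent of $N$ for every $\lambda$, including the superradiant regime.
\end{example}

The estimates are sharp already for two spins and one mode.

\begin{proposition}[Optimality]\label{prop:opt}
Consider all models with $N=2$, $M=1$ and $t_1,t_2,\kappa_1>0$.
\begin{enumerate}[(i)]
\item In \eqref{eq:pot}, $\kappa_n$ cannot be replaced by $\gamma\kappa_n$ with a constant $\gamma<1$.
\item Let $\widetilde L$ be continuous on $(0,\infty)\times(-1,1)\times(0,\infty)$, and suppose that $\partial_1^2\Phi(\sigma)\le\widetilde L(t_1,\sigma_1,\kappa_1)$ on $(-1,1)^2$ in all these models. Then $\widetilde L\ge L/27$ everywhere.
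\item If in addition $\widetilde L(t,\sigma,\kappa)=t^{-2}\big(\alpha t/\sqrt{1-\sigma^2}+\beta\kappa\big)^3$ with constants $\alpha,\beta$, then $\alpha\ge1$ and $\beta\ge2$.
\end{enumerate}
\end{proposition}

So $L$ is the best bound of its form, and it has the right order in every parameter regime. We do not claim that it is the pointwise smallest admissible function.

\section{Proofs}\label{sec:proofs}

We begin with duality and with estimates on the ground state, which are used in all three parts.

\subsection{Duality}

The convex-analytic part of the next lemma follows~\cite{Lieb,BCLP}. Passing to the square root of the diagonal of an ensemble is a standard device for bosonic systems.

\begin{lemma}\label{lem:dual}
For $(\sigma,\xi)\in[-1,1]^N\times\RR^M$, the infimum $F_\LL(\sigma,\xi)$ is attained, and $F_\LL=F_\LI$ is given by \eqref{eq:F}. Moreover, $(v,j)$ represents $(\sigma,\xi)$ if and only if $j=-2\xi-\Lambda\sigma$ and $u$ is a maximizer in \eqref{eq:Phi}, that is, $-u\in\partial\Phi(\sigma)$. In this case every optimizer is a ground state of $H(v,j)$.
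\end{lemma}

\begin{proof}
A normalized Gaussian centered at $\xi$, multiplied by $\prod_n(\frac{1+\sigma_ns_n}2)^{1/2}$, has density pair $(\sigma,\xi)$. So $F_\LL(\sigma,\xi)$ is finite. A normalized sequence of bounded energy is bounded in $Q_0$. A subsequence converges weakly in $Q_0$ and strongly in $\HC$. Along it the density pairs converge to that of the limit, and the energy is lower semicontinuous. Hence $F_\LL$ is attained and lower semicontinuous.

Given an ensemble $\Gamma$, put $\varphi=(\sum_kp_k|\psi_k|^2)^{1/2}$. Multiplication operators have the same expectation in $\varphi$ as in $\Gamma$. By the Cauchy--Schwarz inequality,
\[
|\nabla\varphi|^2\le\sum_kp_k|\nabla\psi_k|^2,\qquad
\sum_kp_k\operatorname{Re}\,\overline{\psi_k(x,s)}\psi_k(x,s')\le\varphi(x,s)\varphi(x,s'),
\]
see~\cite[Theorem~7.8]{LL} for the first inequality. Since $t_n\ge0$, we obtain $\dua{\varphi}{H_0\varphi}\le\Tr H_0\Gamma$. Thus $F_\LL=F_\LI=:F$, and $F$ is convex because $F_\LI$ is.

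We have $E(v,j)=\inf_{\sigma,\xi}[F(\sigma,\xi)+v\cdot\sigma+j\cdot\xi]$. The Fenchel--Moreau theorem and \eqref{eq:shift} give
\[
F(\sigma,\xi)=\sup_{v,j}\,[E(v,j)-v\cdot\sigma-j\cdot\xi]
=M+\Phi(\sigma)+\sup_j\big[-\tfrac14|j|^2-j\cdot(\xi+\tfrac12\Lambda\sigma)\big].
\]
The last supremum is attained exactly at $j=-2\xi-\Lambda\sigma$, which gives \eqref{eq:F}. Finally, every ensemble with density pair $(\sigma,\xi)$ satisfies
\[
\Tr H(v,j)\Gamma\ge F(\sigma,\xi)+v\cdot\sigma+j\cdot\xi\ge E(v,j).
\]
The first inequality is an equality exactly for optimizers. The second is an equality exactly when $(v,j)$ attains the supremum above. This proves the remaining claims.
\end{proof}

\subsection{Estimates on the ground state}

In Lemmas~\ref{lem:PF} and~\ref{lem:pull} and Proposition~\ref{prop:est} we assume $Z=\emptyset$, and write $H=H(u,0)$ and $E=E(u,0)$.

\begin{lemma}\label{lem:PF}
The resolvent $(H-E+2)^{-1}$ preserves positivity. The eigenvalue $E$ is simple, and its normalized eigenfunction $\psi$ can be chosen as a strictly positive Schwartz function.
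\end{lemma}

\begin{proof}
The operator $H_{\rm d}=H+t\cdot\sigma_x$ is a direct sum of shifted oscillators. In each block, $\exp(-rH_{\rm d})$ has a strictly positive kernel for $r>0$. Expand $\exp(-rH)$ in the Dyson series with respect to the bounded operator $t\cdot\sigma_x$. Every term preserves positivity. If $s$ and $s'$ differ in $k$ places, the $(s,s')$ block of the $k$th term improves positivity. Hence $\exp(-rH)$ improves positivity, and the claim on the resolvent follows by a Laplace transform. By the Perron--Frobenius theorem~\cite[Theorem~XIII.44]{RS}, the lowest eigenvalue of the generator of such a semigroup is simple and has an a.e.\ positive eigenfunction.

Let $H_{\rm osc}=-\Delta+|x|^2$. The difference $H-H_{\rm osc}$ is a matrix polynomial of degree at most one in $x$, so it maps $D(H_{\rm osc}^{k/2})$ into $D(H_{\rm osc}^{(k-1)/2})$. The eigenvalue equation then gives $\psi\in D(H_{\rm osc}^{k/2})$ for all $k$, by induction. So $\psi$ is a Schwartz function. Finally, $\psi=\exp(E-H)\psi\ge\exp(E-H_{\rm d})\psi>0$ everywhere.
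\end{proof}

Write $\langle\cdot\rangle$ for the expectation in $\psi$, and $\sigma_n=\langle\sigma_z^n\rangle\in(-1,1)$. By analytic perturbation theory for a simple isolated eigenvalue~\cite[Sec.~XII.2]{RS}, $e$ is real analytic in $(u,\Lambda,t)$ and $\nabla e(u)=\sigma$. The susceptibility $\chi=-\nabla^2e(u)$ is given by
\begin{equation}\label{eq:chi}
a\cdot\chi a=2\dua{W\psi}{(H-E)^{-1}W\psi},\qquad W=a\cdot(\sigma_z-\sigma),\quad a\in\RR^N,
\end{equation}
where the inverse is taken on $\psi^\perp$.

The field $\Lambda_n\cdot x$ that acts on the $n$th spin is unbounded. The next lemma allows us to treat it as if it were bounded by $\kappa_n$.

\begin{lemma}\label{lem:pull}
For each $n$ there is a real function $w$ with $|w|\le\kappa_n$ such that $\Lambda_n\cdot(x+\nabla)\psi=w\psi$. Consequently, for every real function $f$ of $s$ alone,
\begin{equation}\label{eq:field}
|\langle(\Lambda_n\cdot x)f\rangle|\le\kappa_n\langle|f|\rangle .
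\end{equation}
\end{lemma}

\begin{proof}
Let $b=\Lambda_n\cdot(x+\nabla)$. Then $[H,b]=-2b-2(K\sigma_z)_n$, which yields the pull-through formula
\[
b\psi=-2(H-E+2)^{-1}(K\sigma_z)_n\psi .
\]
We have $|(Ks)_n|\le\kappa_n$, and the resolvent preserves positivity. Hence, pointwise,
\[
|b\psi|\le2\kappa_n(H-E+2)^{-1}\psi=\kappa_n\psi .
\]
Since $\int\psi\nabla\psi\,dx=0$ for each $s$, we have $\langle(\Lambda_n\cdot x)f\rangle=\langle wf\rangle$. This gives \eqref{eq:field}.
\end{proof}

\begin{proposition}\label{prop:est}
Put $\omega_n=\sqrt{t_n^2+u_n^2}$ and $\tau_n=\langle\sigma_x^n\rangle$. Then
\[
\text{(a)}\ \ \bigg|u_n+\frac{t_n\sigma_n}{\sqrt{1-\sigma_n^2}}\bigg|\le\kappa_n,\qquad
\text{(b)}\ \ \tau_n\ge\frac{t_n}{\omega_n+\kappa_n},\qquad
\text{(c)}\ \ \chi\ge\diag\bigg(\frac{\tau_n^2}{\omega_n+\kappa_n}\bigg).
\]
\end{proposition}

\begin{proof}
For (a) and (b), fix $n$ and drop it from $t_n,u_n,\sigma_n,\tau_n,\omega_n,\kappa_n$. Let $\psi_\pm$ and $w_\pm$ be the restrictions of $\psi$ and $w$ to $s_n=\pm1$. They are functions on $\RR^M\times\{\pm1\}^{N-1}$, and integrals are over this space. With $h=u+\Lambda_n\cdot x$, the eigenvalue equation reads
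\begin{equation}\label{eq:two}
(T+h)\psi_+=t\psi_-,\qquad(T-h)\psi_-=t\psi_+,
\end{equation}
where
\[
T=-\Delta+|x|^2-E+\sum_{m\ne n}\big[(u_m+\Lambda_m\cdot x)\sigma_z^m-t_m\sigma_x^m\big].
\]
Put $p_\pm=\int\psi_\pm^2=\frac{1\pm\sigma}2$. Then
\begin{equation}\label{eq:bloch}
\tau=2\int\psi_+\psi_-\le2\sqrt{p_+p_-}=\sqrt{1-\sigma^2}.
\end{equation}

\emph{Part (a).} Use the trial state with components $(r\psi_-,\psi_-)$, where $r=\sqrt{p_+/p_-}$. The inequality $H\ge E$ and the second equation in \eqref{eq:two} give
\begin{align*}
0&\le r^2\dua{\psi_-}{(T+h)\psi_-}+\dua{\psi_-}{(T-h)\psi_-}-2trp_-\\
&=\tfrac12(1+r^2)t\tau+2r^2\dua{\psi_-}{h\psi_-}-2trp_- .
\end{align*}
By \eqref{eq:bloch}, the first term is at most $tr$. By \eqref{eq:field}, $\dua{\psi_-}{h\psi_-}\le(u+\kappa)p_-$. Therefore $0\le tr\sigma+2p_+(u+\kappa)$, which is
\[
u+\frac{t\sigma}{\sqrt{1-\sigma^2}}\ge-\kappa .
\]
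Exchanging $\psi_+$ and $\psi_-$ reverses the signs of $h$ and $\sigma$, and gives the upper bound.

\emph{Part (b).} Define $\theta_0$ by $t\sinh\theta_0=-u$, so that $t\cosh\theta_0=\omega$. Set
\[
\theta=\log\frac{\psi_+}{\psi_-},\qquad g=\tanh\frac{\theta+\theta_0}2 .
\]
Then $|g|<1$ and $\nabla g=\frac12(1-g^2)\nabla\theta$. Writing $g=(C_0\psi_+-\psi_-)/(C_0\psi_++\psi_-)$ with $C_0=\exp\theta_0$, we see that $\psi_\pm|\nabla g|\le C(|\nabla\psi_+|+|\nabla\psi_-|)$. This justifies the integrations by parts below.

Test the first equation in \eqref{eq:two} with $g\psi_-$ and the second with $g\psi_+$, and subtract. The result is
\begin{equation}\label{eq:test}
I+2\int g\,(h+t\sinh\theta)\,\psi_+\psi_-=0,\qquad I:=\dua{g\psi_-}{T\psi_+}-\dua{g\psi_+}{T\psi_-}.
\end{equation}
We claim that $I\ge0$. The multiplication operators in $T$ cancel. The Laplacian contributes
\[
\int\nabla g\cdot(\psi_-\nabla\psi_+-\psi_+\nabla\psi_-)=\frac12\int(1-g^2)|\nabla\theta|^2\psi_+\psi_-\ge0 .
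\]
If a prime denotes the flip of $s_m$, the term $-t_m\sigma_x^m$ contributes
\[
t_m\int g\,(\psi_+\psi_-'-\psi_-\psi_+')=\frac{t_m}2\int(g-g')(\exp\theta-\exp\theta')\,\psi_-\psi_-'\ge0,
\]
because $g$ is an increasing function of $\theta$. This proves the claim.

The function $g$ was chosen so that
\[
g\,(u+t\sinh\theta)=t\,g\,(\sinh\theta-\sinh\theta_0)=t\cosh\theta-\omega .
\]
Since $2\cosh\theta\,\psi_+\psi_-=\psi_+^2+\psi_-^2$, equation \eqref{eq:test} implies
\begin{equation}\label{eq:mid}
t-\omega\tau\le-2\int(\Lambda_n\cdot x)\,g\,\psi_+\psi_- .
\end{equation}
Lemma~\ref{lem:pull} gives $\Lambda_n\cdot\nabla\psi_\pm=(w_\pm-\Lambda_n\cdot x)\psi_\pm$, and thus $\Lambda_n\cdot\nabla\theta=w_+-w_-$. From $\int\Lambda_n\cdot\nabla(g\psi_+\psi_-)=0$ we obtain
\[
2\int(\Lambda_n\cdot x)\,g\,\psi_+\psi_-=\int\Big[g\,(w_++w_-)+\frac{1-g^2}2(w_+-w_-)\Big]\psi_+\psi_- .
\]
As $|w_++w_-|+|w_+-w_-|\le2\kappa$, the bracket is at most $2\kappa$ in modulus. So the right-hand side of \eqref{eq:mid} is at most $\kappa\tau$, which proves (b).

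\emph{Part (c).} We restore the indices and put $h_n=u_n+\Lambda_n\cdot x$. The matrices $Y_n=\sigma_z^n\sigma_x^n$ are real and antisymmetric, and
\[
[H,Y_m]=2h_m\sigma_x^m+2t_m\sigma_z^m .
\]
For $n\ne m$, the operators $Y_n^\top\sigma_z^m$ and $Y_n^\top[H,Y_m]$ are real and antisymmetric. Their expectations in the real function $\psi$ vanish, as does that of $Y_n$. Evaluating the terms with $n=m$, we find
\[
\dua{Y_n\psi}{W\psi}=a_n\tau_n,\qquad
\dua{Y_n\psi}{(H-E)Y_m\psi}=2\delta_{nm}\big(t_n\tau_n-\langle h_n\sigma_z^n\rangle\big).
\]
Let $\Omega_n=\omega_n+\kappa_n$. By \eqref{eq:field} and $\tau_n^2+\sigma_n^2\le1$,
\[
t_n\tau_n-\langle h_n\sigma_z^n\rangle\le t_n\tau_n-u_n\sigma_n+\kappa_n\le\Omega_n .
\]
Now take $\varphi=\sum_n(a_n\tau_n/\Omega_n)Y_n\psi\in\psi^\perp$ and $S=\sum_na_n^2\tau_n^2/\Omega_n$. Then $\dua{\varphi}{W\psi}=S$ and $\dua{\varphi}{(H-E)\varphi}\le2S$. The Cauchy--Schwarz inequality and \eqref{eq:chi} give Bogoliubov's inequality
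\[
S^2\le\dua{\varphi}{(H-E)\varphi}\,\dua{W\psi}{(H-E)^{-1}W\psi}\le S\,(a\cdot\chi a).
\]
Hence $a\cdot\chi a\ge S$.
\end{proof}

We now transfer these estimates to $\Phi$ and admit frozen spins again.

\begin{lemma}\label{lem:all}
If $Z=\emptyset$, then $\chi\ge\diag(t_n^2/(\omega_n+\kappa_n)^3)$, and $\nabla e$ is an analytic diffeomorphism of $\RR^N$ onto $(-1,1)^N$. At $\sigma=\nabla e(u)$ we have $\nabla\Phi=-u$ and $\nabla^2\Phi=\chi^{-1}$.

For arbitrary $t$, the estimate \eqref{eq:lip} holds, and so does \eqref{eq:pot} whenever $-u\in\partial\Phi(\sigma)$ and $|\sigma_n|<1$. If also $-u'\in\partial\Phi(\sigma')$, then, with $\omega_n'=(t_n^2+u_n'^2)^{1/2}$,
\begin{equation}\label{eq:monou}
\sum_{n\in A}\frac{t_n^2(u_n-u_n')^2}{(\max\{\omega_n,\omega_n'\}+\kappa_n)^3}\le(u-u')\cdot(\sigma'-\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\emptyset$. The bound on $\chi$ combines (b) and (c) of Proposition~\ref{prop:est}. Thus $\nabla e$ is injective and is a local analytic diffeomorphism into $(-1,1)^N$. It is onto: the convex function $\Phi$ is finite on the cube, so it has a subgradient $-u$ at each interior point $\sigma$, and then $\nabla e(u)=\sigma$. The formulas for the derivatives of $\Phi$ follow. Proposition~\ref{prop:est}(a) now says that $|\partial_nR|\le\kappa_n$, which gives \eqref{eq:lip} in the open cube. It extends to the closed cube, because a lower semicontinuous convex function is continuous along segments in its domain.

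For general $t$, replace the vanishing amplitudes by $\delta>0$. This changes $e$, and hence $\Phi$, by at most $N\delta$ uniformly, and it does not affect $\kappa_n$. So \eqref{eq:lip} survives the limit $\delta\to0$. If $-u\in\partial\Phi(\sigma)$ and $|\sigma_n|<1$, then $-u_n$ lies between the two one-sided partial derivatives of $\Phi$ in the $n$th variable. Hence \eqref{eq:lip} implies \eqref{eq:pot}.

Let $\gamma$ be the left-hand side of \eqref{eq:monou}, and let $f(r)=e(u+r(u'-u))$. Since $\omega_n$ is a convex function of $u_n$, the bound on $\chi$ shows that $f(r)+\gamma r^2/2$ is concave on $[0,1]$ for every $\delta>0$. The same then holds for $\delta=0$. As $\sigma$ and $\sigma'$ are supergradients of $e$ at $u$ and $u'$,
\[
\sigma'\cdot(u'-u)+\gamma\le f'(1-)+\gamma\le f'(0+)\le\sigma\cdot(u'-u).\qedhere
\]
\end{proof}

\subsection{Proofs of Section~\ref{sec:HK}}

Two more lemmas are needed for the criterion \eqref{eq:C}. The first says that a strong potential freezes an active spin.

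\begin{lemma}\label{lem:freeze}
Let $l\in B\subset A$ and $\alpha=\pm1$. For $s\in\{\pm1\}^{B^c}$ and $y'\in\RR^{B\setminus\{l\}}$,
\[
\lim_{r\to\infty}\big[c_s^B(y',-\alpha r)+r\big]=c^{B\setminus\{l\}}_{(s,\alpha)}(y'),
\]
where $-\alpha r$ is the value of $y_l$ and $\alpha$ is the value of $s_l$.
\end{lemma}

\begin{proof}
Let $P_\beta$ project onto $\sigma_z^l=\beta$, and let $d_\beta=c^{B\setminus\{l\}}_{(s,\beta)}(y')$. Apart from the term $-t_l\sigma_x^l$, the operator $H_s^B(y',-\alpha r)+r$ is block diagonal, with lowest eigenvalues $d_\alpha$ and $d_{-\alpha}+2r$. A trial state in the range of $P_\alpha$ gives the upper bound $d_\alpha$. For $\varepsilon>0$, the inequality $\sigma_x^l\le\varepsilon P_\alpha+\varepsilon^{-1}P_{-\alpha}$ gives the lower bound
\[
\min\{d_\alpha-\varepsilon t_l,\ d_{-\alpha}+2r-t_l/\varepsilon\}.
\]
Let $r\to\infty$ and then $\varepsilon\to0$.
\end{proof}

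\begin{lemma}\label{lem:affine}
Suppose that for every $y\in\RR^A$ the map $s\mapsto c_s(y)$ is the restriction of an affine function to $\{\pm1\}^Z$. Then \eqref{eq:C} holds.
\end{lemma}

\begin{proof}
Assume that \eqref{eq:C} fails. Among all paths that join two distinct frozen vertices, choose a shortest one, $n_0,n_1,\dots,n_{k+1}=m$, with $k\ge0$. Its inner vertices are active, and only consecutive vertices of the path are adjacent.

For $n\notin B$, let $D_nc^B$ be the difference of the values of $c^B_s$ at $s_n=1$ and at $s_n=-1$. Put $B_i=\{n_{i+1},\dots,n_k\}$, so that $B_k=\emptyset$. We show by induction that, for $i=0,\dots,k$,
\begin{equation}\label{eq:ind}
D_{n_i}D_mc^{B_i}=0\quad\text{for all $y\in\RR^{B_i}$ and all values of the other fixed spins.}
\end{equation}
By hypothesis $D_{n_0}D_mc^A=0$. Applying Lemma~\ref{lem:freeze} successively to the spins in $A\setminus B_0$ gives the case $i=0$.

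Assume \eqref{eq:ind} for some $i<k$, and let $l=n_{i+1}$. Let $f_\pm(y)$ be $D_mc^{B_i}(y)$ at $s_{n_i}=\pm1$, with the other fixed spins given arbitrary values. The vertex $n_i$ is not adjacent to $m$, and its only neighbor in $B_i$ is $l$. Hence \eqref{eq:c} shows that $f_-$ is the translate of $f_+$ by $2K_{ln_i}\ne0$ in the variable $y_l$. But $f_+=f_-$ by \eqref{eq:ind}, so $f_+$ is periodic in $y_l$. By Lemma~\ref{lem:freeze}, as $y_l\to\mp\infty$ it converges to $D_mc^{B_{i+1}}$ at $s_l=\pm1$. A periodic function with a limit at infinity is constant, so the two limits agree. This is \eqref{eq:ind} for $i+1$.

For $i=k$ we have $c^\emptyset_s=-\frac12s\cdot Ks$, and \eqref{eq:ind} reads $-4K_{n_km}=0$. This is a contradiction, since $n_k$ and $m$ are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
\emph{Part (i).} Suppose that a ground-state ensemble has $\sigma_n=\pm1$ with $n\in A$. Each $\psi$ in its range satisfies $\sigma_z^n\psi=\pm\psi$. Projecting the eigenvalue equation onto $\sigma_z^n=\mp1$ gives $t_n\sigma_x^n\psi=0$, so $\psi=0$. This is impossible.

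Conversely, let $|\sigma_n|<1$ for all $n\in A$. At the interior points $\sigma^{(k)}=(1-1/k)\sigma$ there are maximizers $u^{(k)}$ in \eqref{eq:Phi}. They are bounded by \eqref{eq:pot}, which was established in Lemma~\ref{lem:all}; for $n\in Z$ it reads $|u_n^{(k)}|\le\kappa_n$. Since $e$ is continuous, any limit point is a maximizer at $\sigma$. By Lemma~\ref{lem:dual}, $(\sigma,\xi)$ is represented, and an optimizer of $F_\LL(\sigma,\xi)$ is a ground state with this density pair.

\emph{Part (ii).} Lemma~\ref{lem:dual} determines $j$. Inequality \eqref{eq:monou} with $\sigma'=\sigma$ determines $y=u_A$, and hence $v_A$. By \eqref{eq:blocks}, the maximizers in \eqref{eq:Phi} are therefore the points $(y,z)$ for which $z$ maximizes
\[
\min_s\,[c_s(y)+z\cdot s]-z\cdot\sigma_Z=\min_\zeta\,[\hat c_y(\zeta)+z\cdot\zeta]-z\cdot\sigma_Z .
\]
By Legendre duality, these $z$ form the set $-\partial\hat c_y(\sigma_Z)$.

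For any $y$ and $\zeta$, let $p$ be optimal in \eqref{eq:env} and let $z\in-\partial\hat c_y(\zeta)$. Then
\[
\sum_sp_s\,[c_s(y)+z\cdot s]=\hat c_y(\zeta)+z\cdot\zeta=\min_s\,[c_s(y)+z\cdot s].
\]
It follows that
\begin{equation}\label{eq:supp}
\text{every $s$ with $p_s>0$ minimizes $c_s(y)+z\cdot s$.}
\end{equation}
If this holds for two different vectors $z$ and $z'$, then $(z-z')\cdot s$ is constant on the support of $p$. So $\zeta$ is not regular. This proves the last claim in (ii).

\emph{Part (iii), sufficiency.} We show that \eqref{eq:C} makes $\Phi$ real analytic on $(-1,1)^N$. Uniqueness then follows from Lemma~\ref{lem:dual}.

The columns of $\Lambda$ that belong to different components of the graph span orthogonal subspaces of $\RR^M$. After a rotation of $x$, the operator $H(u,0)$ is a sum of operators acting on different tensor factors. Thus $e$ and $\Phi$ are sums over the components, and we may assume $|Z|\le1$. The case $Z=\emptyset$ is in Lemma~\ref{lem:all}. If $Z=\{n\}$, maximizing over $z$ first gives
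\[
\Phi(\sigma)=\max_{y\in\RR^A}\Big[\frac{1+\sigma_n}2c_+(y)+\frac{1-\sigma_n}2c_-(y)-y\cdot\sigma_A\Big].
\]
The maximum is attained by (i). The bracket is analytic in $(y,\sigma)$. Its Hessian in $y$ is negative definite, by \eqref{eq:c} and Lemma~\ref{lem:all} applied to $e_A$. The analytic implicit function theorem shows that the maximizer, and hence $\Phi$, is analytic. (If $A=\emptyset$, then $\Phi$ is affine.)

\emph{Part (iii), necessity.} If \eqref{eq:C} fails, Lemma~\ref{lem:affine} provides $y$ such that $s\mapsto c_s(y)$ is not affine. The polyhedral function $\hat c_y$ takes the values $c_s(y)$ at the vertices, so it is not affine either. It therefore has two different subgradients $-z$ and $-z'$ at some $\zeta\in(-1,1)^Z$. Let $p$ be optimal in \eqref{eq:env} at $\zeta$, and let $\psi_s$ be the normalized ground state of $H_s^A(y)$. By \eqref{eq:blocks} and \eqref{eq:supp},
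\[
\Psi=\sum_s\sqrt{p_s}\,\psi_s\otimes|s\rangle
\]
is a ground state of both $H((y,z),0)$ and $H((y,z'),0)$. Its magnetization has $\sigma_Z=\zeta$, and $|\sigma_n|<1$ for $n\in A$ by (i). Hence an interior density pair is represented by two different potentials.
\end{proof}

\subsection{Proofs of Section~\ref{sec:F}}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Parts (i) and (ii) are contained in Lemma~\ref{lem:dual}. We have just seen that $\Phi$ is analytic on the open cube if \eqref{eq:C} holds, and that it has two subgradients at an interior point otherwise. With \eqref{eq:F}, this gives (iii).

For (iv), nondegeneracy follows from Lemma~\ref{lem:PF} by translation. The potential-to-density map is
\[
\sigma=\nabla e\big(v-\tfrac12\Lambda^\top j\big),\qquad\xi=-\tfrac12(j+\Lambda\sigma).
\]
It is an analytic diffeomorphism by Lemma~\ref{lem:all}. The implicit function theorem, applied to $\nabla e(u)=\sigma$ with parameters $(\Lambda,t)$, gives joint analyticity. At an interior pair the optimizer is unique up to a phase, by (ii) and nondegeneracy.

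At a boundary pair, let $B=\{n:|\sigma_n|<1\}$ and $s=\sigma_{B^c}$. Every admissible state has the form $\varphi\otimes|s\rangle$. Its energy is the internal energy of $\varphi$ in the model with spins $B$, plus the constant $\xi\cdot\Lambda_{B^c}s$. So $\varphi$ is an optimizer at an interior pair of that model, and is unique up to a phase. If $B=\emptyset$, it is the oscillator ground state centered at $\xi$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:stab}}

\begin{proof}[Proof of Theorems~\ref{thm:pot} and~\ref{thm:stab}]
Theorem~\ref{thm:pot} and the first bound in \eqref{eq:hess} follow from Lemmas~\ref{lem:dual} and~\ref{lem:all}. For $n\in A$, the estimate \eqref{eq:pot} and the triangle inequality in $\RR^2$ give
\[
\omega_n=|(t_n,u_n)|\le\frac{t_n}{\sqrt{1-\sigma_n^2}}+\kappa_n .
\]
Inserting this into the bound on $\chi$ and inverting yields the second bound in \eqref{eq:hess}. Inserting it into \eqref{eq:monou} yields \eqref{eq:mono}, and the Lipschitz estimate follows by the Cauchy--Schwarz inequality. For $\Lambda=0$ we have $e=-\sum_n\omega_n$ and $\Phi=-\sum_nt_n\sqrt{1-\sigma_n^2}$, which give equality in \eqref{eq:hess}.
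\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Fix numbers $t,\kappa>0$. For $\varepsilon>0$ take $\Lambda=(\varepsilon,2\kappa/\varepsilon)$, $t_1=t$ and $t_2=\varepsilon$. Then $K_{12}=\kappa$ and $\kappa_1=\kappa+\varepsilon^2/2$.

A product trial state and the inequality $-\partial_x^2+x^2\pm\varepsilon x\ge1-\varepsilon^2/4$ show that
\[
-\varepsilon^2/4\le e_{\{1\}}(y)+\sqrt{t^2+y^2}\le0 .
\]
Setting $t_2$ to zero changes $e$ by at most $\varepsilon$. By \eqref{eq:c} and \eqref{eq:blocks}, as $\varepsilon\to0$,
\[
e(u)+\frac{\kappa^2}{\varepsilon^2}\longrightarrow\min_{s=\pm1}\Big[-\sqrt{t^2+(u_1-\kappa s)^2}+u_2s\Big]
\]
uniformly in $u$. Therefore $\Phi+\kappa^2/\varepsilon^2$ converges uniformly on $(-1,1)^2$ to
\[
\Phi_*(\sigma)=\max_{y\in\RR}\Big[-p\sqrt{t^2+(y-\kappa)^2}-q\sqrt{t^2+(y+\kappa)^2}-y\sigma_1\Big],
\]
where $p=\frac{1+\sigma_2}2$ and $q=1-p$. This function is smooth. With $\mu(y)=y/\sqrt{t^2+y^2}$, the maximizer $y$ satisfies
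\begin{equation}\label{eq:star}
\begin{gathered}
\sigma_1=-p\,\mu(y-\kappa)-q\,\mu(y+\kappa),\qquad\partial_1\Phi_*=-y,\\
\frac1{\partial_1^2\Phi_*}=p\,\mu'(y-\kappa)+q\,\mu'(y+\kappa).
\end{gathered}
\end{equation}
Every choice of $y\in\RR$ and $p\in(0,1)$ arises from some $\sigma\in(-1,1)^2$. Uniform convergence implies convergence of the derivatives as distributions. So the assumed bounds on $\partial_1\Phi=-u_1$ and on $\partial_1^2\Phi$ pass to $\Phi_*$, with $\kappa$ in place of $\kappa_1$.

(i) Fix $y$ and let $p\to1$. Then $\sigma_1\to-\mu(y-\kappa)$, so $y+t\sigma_1/\sqrt{1-\sigma_1^2}\to\kappa$. This forces $\gamma\ge1$.

(ii) Let $|\sigma|<1$ and $\eta=t/\sqrt{1-\sigma^2}$. We have $\mu'=(1-\mu^2)^{3/2}/t$. The same limit, with $y$ chosen so that $\mu(y-\kappa)=-\sigma$, gives
\begin{equation}\label{eq:low}
\widetilde L(t,\sigma,\kappa)\ge\eta^3/t^2 .
\end{equation}
If $\kappa>\eta$, then $|\sigma|<\mu(\kappa)$, so $y=0$ and a suitable $p$ give $\sigma_1=\sigma$ in \eqref{eq:star}. In this case $\widetilde L(t,\sigma,\kappa)\ge1/\mu'(\kappa)\ge\kappa^3/t^2$. Altogether,
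\[
\widetilde L\ge\max\{\eta,\kappa\}^3/t^2\ge L/27 .
\]

(iii) Letting $\kappa\to0$ in \eqref{eq:low} gives $\alpha\ge1$. Next fix $|y|<\kappa$ and $p\in(0,1)$, and let $t\to0$ in \eqref{eq:star}. Then $\sigma_1\to p-q\in(-1,1)$, and the inequality $t^2\partial_1^2\Phi_*\le t^2\widetilde L$ becomes
\[
\Big[\frac p{(\kappa-y)^3}+\frac q{(\kappa+y)^3}\Big]^{-1}\le(\beta\kappa)^3 .
\]
Letting $p\to0$ and then $y\to\kappa$ gives $\beta\ge2$.
\end{proof}

\end{document}
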